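# Uniform accuracy of the classical rate equation for strongly dephased Rydberg gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven Rydberg gases under strong dephasing are commonly described by a classical rate equation. It is obtained by formal perturbation theory, and its next correction contains negative rates. We bound the effect of all higher orders together. The control parameter is $\delta=z\Omega^2/\gamma^2$, where $\Omega$ is the Rabi frequency, $\gamma$ the dephasing rate and $z$ the number of atoms in a blockade volume. We prove that every quantum relaxation rate below $\gamma/8$ is real and agrees, level by level, with the corresponding classical rate within a factor $e^{K\delta}$. We also prove that the exact and classical propagators of the populations differ by at most $K(\delta+1/\gamma t)$ in the mean-square operator norm. The constant $K$ is absolute, so the bounds hold for any number of atoms, at all times and, at fixed $z$, for arbitrarily strong interactions. Two solvable examples show that their orders are optimal.

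## 1. Introduction

Classical rate equations are a standard tool for the study of driven Rydberg gases [1, 2, 3]. Under strong dephasing they describe single spin flips whose rates depend on the surrounding excitations. These kinetic constraints produce glassy relaxation [2] and have been observed experimentally [4]. Similar reductions are used for other dephased spin systems [5, 6].

Marcuzzi, Schick, Olmos and Lesanovsky [3] derived the rate equation as the second order of a projection-operator expansion and computed the fourth order. They found two-spin flips whose rates can be negative; positivity is lost in other high-order adiabatic eliminations as well [7]. The accuracy of the truncation was tested numerically on up to nine atoms, and recent comparisons with the exact dynamics involve similar sizes [8].

Controlling the expansion in a large gas meets three obstacles. First, the drive has a norm of order $N\Omega$, and the slow and fast parts of the spectrum overlap when the number of atoms $N$ is large. Second, glassy relaxation takes so long that small neglected terms could accumulate. Third, blockaded flips can be far slower than the nominal fourth-order rate $\Omega^4/\gamma^3$, so that a neglected resonant process might bypass the constraints.

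The rigorous results known to us address these obstacles separately. Adiabatic approximations valid at all times exist, but their bounds involve the norm of the perturbation [9]. Size-independent bounds for local observables have been proved in related settings [10, 11, 12]; they grow with time unless rapid mixing is assumed. Hypocoercivity relates the convergence rate of a Lindblad equation to the gap of its overdamped limit, up to model-dependent constants [13].

Here we remove all three obstacles for the dephased two-level gas of [3]. Instead of summing the perturbation series, we interpolate between the quantum and classical generators. The derivative along this path is a commutator, which does not move eigenvalues, plus a remainder that is small *relative to the dissipation*.

Several ingredients are borrowed. The commutator involves a modified first-order dissipative Schrieffer–Wolff generator [14], and some energy estimates are in the spirit of hypocoercivity [15]. The reality of the slow spectrum is an instance of the theory of eigenvalues of positive type in an indefinite metric [16]; see [17] for a related symmetry of Liouvillians. We also use a semigroup bound of Wei [18].

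Section 2 contains the model and the results. The proofs are given in the appendices.

## 2. Two-level Rydberg atoms under strong dephasing

The density matrix evolves according to $\dot\rho=\mathcal L\rho$, with

$$
\mathcal L\rho=-i[H,\rho]+\gamma\sum_k\Big(n_k\rho n_k-\tfrac12\{n_k,\rho\}\Big),\qquad
H=\sum_k(\Delta_kn_k+\Omega\sigma_k^x)+\sum_{k<q}V_{kq}n_kn_q .
$$

Here $n_k=|\!\uparrow_k\rangle\langle\uparrow_k\!|$ and $\Omega,\gamma>0$. The detunings $\Delta_k$ and the couplings $V_{kq}=V_{qk}$ are arbitrary real numbers, with $V_{kk}=0$.

We use the inner product $\langle X,Y\rangle=2^{-N}\mathrm{Tr}\,X^\dagger Y$, its norm, and the induced norm of superoperators. Let $P$ project onto diagonal matrices, which we identify with functions of the configuration $\sigma\in\{0,1\}^N$, and let $Q=1-P$. The rate equation of [2, 3] is $\dot f=-Bf$, where

$$
B=\sum_k\Gamma_k\nabla_k,\qquad \nabla_kf=f-\sigma_k^xf\sigma_k^x,\qquad
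\Gamma_k=\frac{\Omega^2\gamma}{(\gamma/2)^2+\big(\Delta_k+\sum_qV_{kq}n_q\big)^2}.
$$

The operator $B$ is self-adjoint and non-negative. The interactions enter our bounds only through

$$
w_{kq}=\min\{1,|V_{kq}|/\gamma\}\quad(k\ne q),\qquad w_{kk}=1,\qquad z=\max_k\sum_qw_{kq},\qquad \delta=\frac{z\Omega^2}{\gamma^2}.
$$

If each atom interacts with at most $r$ others, then $z\le r+1$ whatever the interaction strength. For $V=C_p/r^p$ on a $d$-dimensional lattice of spacing $a$, with $p>d$, one has $z=O(1+(R/a)^d)$, where $R=(|C_p|/\gamma)^{1/p}$ is the dissipative blockade radius. Thus $\delta\ll1$ means that the collective Rabi frequency $\sqrt z\,\Omega$ is small compared with $\gamma$.

Below, $K$ denotes an absolute constant, whose value may change between formulas.

### 2.1. Relaxation rates

Let $\lambda_1\le\dots\le\lambda_{4^N}$ be the real parts of the eigenvalues of $-\mathcal L$, counted with algebraic multiplicity. Let $\beta_1\le\dots\le\beta_{2^N}$ be the eigenvalues of $B$, and set $\beta_j=\infty$ for $j>2^N$.

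**Theorem 1.** *Every eigenvalue of $\mathcal L$ with real part at least $-\gamma/8$ is real and semisimple. For every $j$,*

$$
e^{-K\delta}\min\{\beta_j,\gamma/8\}\le\min\{\lambda_j,\gamma/8\}\le e^{K\delta}\min\{\beta_j,\gamma/8\}.
$$

Testing $B$ on a single spin gives $0=\beta_1<\beta_2\le8\Omega^2/\gamma\le8\delta\gamma$. Hence, when $\delta$ is below an absolute constant, the quantum and classical gaps satisfy

$$
|\ln(\lambda_2/\beta_2)|\le K\delta .
$$

The error is relative, so the statement keeps its force however small the gap is. The negative fourth-order rates, resonant multi-atom transitions and all higher processes together change each slow rate by a fraction $O(\delta)$. In particular, they cannot shorten a relaxation time that the kinetic constraints make long by more than this fraction.

### 2.2. Time evolution

The exact propagator of the populations is $T(t)=Pe^{t\mathcal L}P$. It is a symmetric stochastic matrix, by (A.3) below. Therefore $(T(t)f)(\sigma)$ is the expectation of $f$ at time $t$ for the initial configuration $\sigma$.

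**Theorem 2.** *For all parameters and all $t>0$:*

*(a) The propagators satisfy*

$$
\|T(t)-e^{-tB}\|\le K\Big(\delta+\frac1{\gamma t}\Big),\qquad \|Qe^{t\mathcal L}\|+\|e^{t\mathcal L}Q\|\le\frac K{\sqrt{\gamma t}} .
$$

*(b) For diagonal $f,g$ of unit norm,*

$$
\big|\langle g,(T(t)-e^{-tB})f\rangle\big|\le K\Big(\delta+\frac{\langle f,Bf\rangle+\langle g,Bg\rangle}{\gamma}\Big).
$$

Part (a) applies to every diagonal observable, local or not. It bounds the root-mean-square error over initial configurations, which is $O(\delta)$ at all times $t\ge\gamma/(z\Omega^2)$.

Part (b) also covers the initial transient. A normalised polynomial $f$ of degree $\ell$ in the $n_k$ has $\langle f,Bf\rangle\le8\ell\Omega^2/\gamma$. The stationary two-time correlations of such observables are thus reproduced within $O(\delta+\ell\Omega^2/\gamma^2)$ at all times.

A mean-square bound does not control a particular initial state, such as the one without excitations. For this purpose we add a more elementary estimate. Write $\nabla_U=\prod_{k\in U}\nabla_k$ and $|f|_5=\sum_{1\le|U|\le5}\|\nabla_Uf\|_\infty$.

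**Proposition 3.** *There is a constant $K_z$, depending only on $z$, such that for every configuration $\sigma$,*

$$
\big|(T(t)f)(\sigma)-(e^{-tB}f)(\sigma)\big|\le K_z\,\frac{\Omega^2}{\gamma^2}\,e^{K_z\Omega^2t/\gamma}\,|f|_5 .
$$

For the excitation density and the density-density correlations studied in [3], $|f|_5$ is bounded independently of $N$.

### 2.3. Optimality of the bounds

*The term $\delta$.* Take $\Delta_k=0$ and $V_{kq}=V\to\infty$ for all pairs, so that $z=N$. At fixed $N$, the limit compresses $\mathcal L$ to the matrices commuting with the interaction. States with at most one excitation then form a closed block.

Let $|0\rangle$ be the state without excitations and $|k\rangle$ the state with atom $k$ excited. For $\sum_kc_k=0$ set

$$
x=\sum_kc_k|k\rangle\langle k|,\qquad y=i\sum_kc_k\big(|k\rangle\langle0|-|0\rangle\langle k|\big),\qquad v=\sum_{k\ne q}(c_k+c_q)|k\rangle\langle q| .
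$$

Then

$$
\mathcal Lx=\Omega y,\qquad \mathcal Ly=-\tfrac\gamma2y-\Omega(2x+v),\qquad \mathcal Lv=-\gamma v+(N-2)\Omega y .
$$

The corresponding rates solve

$$
\lambda\Big(\frac\gamma2-\lambda+\frac{(N-2)\Omega^2}{\gamma-\lambda}\Big)=2\Omega^2 .
$$

Let $N\to\infty$ at fixed small $\delta$, and put $\Gamma=4\Omega^2/\gamma$. The slow root obeys $\lambda/\Gamma\to1/(1+2\delta)$, whereas the only non-zero classical rates are $\Gamma$ and $(N+1)\Gamma$. Hence $e^{K\delta}$ in Theorem 1 cannot be replaced by less than $1+2\delta$, and the factor $z$ is necessary.

Classically, $x$ decays at rate $\Gamma$. At $t=1/\Gamma$ the error in its amplitude tends to $e^{-1/(1+2\delta)}-e^{-1}$, while $1/\gamma t\to0$. The term $\delta$ in Theorem 2(a) is therefore necessary too.

*The term $1/\gamma t$.* Take $V_{kq}=\Delta_k=0$ and $f=\prod_k\sigma_k^z$. Let $N\to\infty$ at fixed $\beta=8N\Omega^2/\gamma$, so that $\delta\to0$. The single-atom Bloch equations give

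$$
\langle f,T(t)f\rangle\to\exp\Big[-\beta t+\frac{2\beta}\gamma\big(1-e^{-\gamma t/2}\big)\Big].
$$

The classical value is $e^{-\beta t}$. At $t=1/\beta\gg1/\gamma$ the difference is asymptotic to $2/(e\gamma t)$.

## 3. Conclusions

The second-order rate equation reproduces the whole slow spectrum of the dephased Rydberg gas, and its population dynamics in mean square, with an error of optimal order $z\Omega^2/\gamma^2$. This accuracy does not deteriorate with the system size or with time, and it depends on the interactions only through $z$. Bounds on the relaxation times of the classical constrained model therefore transfer directly to the quantum system.

We have not optimised the constants. For an individual initial configuration our size-independent bound is useful only up to times of order $\gamma/\Omega^2$, apart from a logarithmic factor. Radiative decay and the three-level scheme of [3] break the symmetry (A.3) and are not covered.

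## Appendix A. Interpolation between the two generators

In all appendices we choose units with $\gamma=2$, so that $z\Omega^2=4\delta$ and $\gamma/8=1/4$. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

### A.1. Construction

On the basis $|\sigma\rangle\langle\sigma'|$ define the multiplication operators

$$
s_k=\sigma_k-\sigma_k',\qquad m_k=\tfrac12(\sigma_k+\sigma_k'),\qquad Q_k=s_k^2,\qquad h_k=\Delta_k+\sum_qV_{kq}m_q .
$$

Thus $Q_k$ projects onto matrices that are off-diagonal at site $k$, and $P=\prod_k(1-Q_k)$.

Introduce the single-site unit vectors $\zeta=|\!\downarrow\rangle\langle\downarrow\!|-|\!\uparrow\rangle\langle\uparrow\!|$ and $\eta=|\!\uparrow\rangle\langle\downarrow\!|-|\!\downarrow\rangle\langle\uparrow\!|$. Since $[\sigma^x,\zeta]=2\eta$, we have $\mathcal L=\mathcal L_0+W$ with

$$
\mathcal L_0=-\sum_k(Q_k+is_kh_k),\qquad W=\sum_k(C_k-C_k^\dagger),\qquad C_k=-2i\Omega\,|\eta)(\zeta|_k .
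$$

Here $|\eta)(\zeta|_k$ is the rank-one map on the $k$th factor of the operator space.

Call a pair $k\ne q$ *strong* if $w_{kq}=1$, and *weak* otherwise. For weak pairs $|V_{kq}|=2w_{kq}$. Define

$$
\chi_k=\prod_{q:\,(k,q)\text{ strong}}(1-Q_q),\qquad G_k=(1+is_kh_k)^{-1},\qquad a_k=G_kC_k\chi_k .
$$

Then $a_k=Q_ka_k(1-Q_k)$ and $\|a_k\|\le2\Omega$, and $a_k$ commutes with $Q_q$ for $q\ne k$. The two components of $\eta$ have $s_k=\pm1$, which gives

$$
M_k:=a_k^\dagger a_k=C_k^\dagger a_k=\frac{4\Omega^2}{1+h_k^2}\,|\zeta)(\zeta|_k\,\chi_k . \tag{A.1}
$$

The operator $M=\sum_kM_k$ is non-negative, commutes with every $Q_k$, and equals $B$ on diagonal matrices. For $0\le\theta\le1$ put

$$
L_\theta=\mathcal L_0+\theta W-(1-\theta^2)M .
$$

At $\theta=1$ this is $\mathcal L$. At $\theta=0$ it commutes with $P$ and equals $-B$ on the range of $P$, while its other eigenvalues have real part at most $-1$.

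With $\nu(\rho)=\sum_k\|Q_k\rho\|^2$ and $b(\rho)=\sum_k\|a_k\rho\|^2$, the dissipation is

$$
D(\rho):=-\mathrm{Re}\langle\rho,L_\theta\rho\rangle=\nu(\rho)+(1-\theta^2)\,b(\rho)\ge\|Q\rho\|^2 . \tag{A.2}
$$

In particular, $e^{tL_\theta}$ is a contraction.

Let $\tau$ be matrix transposition. It is a unitary involution with $\tau P=P$. It reverses the signs of $s_k$ and $C_k$, and it commutes with $m_k$, $Q_k$ and $M_k$. Writing $X^\sharp=\tau X^\dagger\tau$, we obtain

$$
L_\theta^\sharp=L_\theta,\qquad C_k^\sharp=-C_k^\dagger,\qquad M_k^\sharp=M_k . \tag{A.3}
$$

### A.2. The local identity

**Lemma 1.** *One has $[L_\theta,a_k]=-C_k-\theta M_k+E_k$, with $E_k=Q_kE_k$. For every $\rho$ and every family $u_k=Q_ku_k$,*

$$
\sum_k|\langle u_k,E_k\rho\rangle|\lesssim\Big(\delta\sum_{k\ne q}w_{kq}\|Q_qu_k\|^2+\delta^2\sum_k\|u_k\|^2\Big)^{1/2}\big(\nu(\rho)+b(\rho)\big)^{1/2}. \tag{A.4}
$$

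*Moreover, $\|[a_k,a_q^\dagger]\|\lesssim w_{kq}\Omega^2$ for $k\ne q$.*

*Proof.* The part of $\mathcal L_0$ involving site $k$ is $-Q_k-is_kh_k-im_k\sum_qV_{kq}s_q$. Hence

$$
[\mathcal L_0,C_k]=-(1+is_kh_k)C_k-i\sum_qV_{kq}s_q[m_k,C_k].
$$

Multiply this by $G_k\chi_k$, and note that $\chi_ks_q=0$ for strong pairs. Using also (A.1) and $C_ka_k=a_kC_k=M_ka_k=0$, we obtain the identity, with

$$
\begin{aligned}
E_k={}&C_k(1-\chi_k)-i\sum_{q\text{ weak}}V_{kq}s_qG_k\chi_k[m_k,C_k]+\theta a_kC_k^\dagger+(1-\theta^2)a_kM_k\\
&+\sum_{q\ne k}\Big(\theta[C_q,a_k]-\theta[C_q^\dagger,a_k]-(1-\theta^2)[M_q,a_k]\Big).
\end{aligned}
$$

Every term has its range in that of $Q_k$.

Put $e_k=\|Q_k\rho\|+\|a_k\rho\|$. We show that $E_k$ is a sum of boundedly many terms $X$ for each $q$, each of one of two types:

- **Type I:** $q\ne k$, $X=Q_qX$, and $\|X\rho\|\lesssim w_{kq}\Omega\,(e_k+e_q)$.
- **Type II:** $\|X\rho\|\lesssim w_{kq}\Omega^2(e_k+e_q)$.

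Since $\sum_{k,q}w_{kq}(e_k+e_q)^2\lesssim z(\nu+b)$, the Cauchy–Schwarz inequality then gives (A.4).

*First line.* Telescoping writes $1-\chi_k$ as a sum over strong partners $q$ of $Q_q$ times a commuting projector. The resulting terms are of type I. So are the terms containing $V_{kq}s_q$, because $s_q=Q_qs_qQ_q$. The terms $a_kC_k^\dagger=a_kC_k^\dagger Q_k$ and $a_kM_k=a_ka_k^\dagger a_k$ are of type II, with $q=k$.

*Strong pairs.* The projectors $\chi_k$ and $\chi_q$ give $a_kC_q=C_q^\dagger a_k=M_qa_k=0$. Of the remaining products, $C_qa_k$ is of type I. The products $a_kC_q^\dagger Q_q$ and $a_ka_q^\dagger a_q$ are of type II.

*Weak pairs.* Let a superscript $\circ$ indicate that this one coupling $V_{kq}$ is set to zero. Then $a_k^\circ$ acts trivially on site $q$, and $a_q^\circ$ acts trivially on site $k$. Both act by multiplication on all other sites. Hence $a_k^\circ$ commutes with $C_q$, $a_q^\circ$ and their adjoints.

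Put $d_k=a_k-a_k^\circ$ and $w=w_{kq}$. From $G_k-G_k^\circ=-is_kV_{kq}m_qG_kG_k^\circ$ we get, for every $\rho$,

$$
\|d_k\rho\|\le2w\min\{\|a_k\rho\|,\|a_k^\circ\rho\|\},\qquad \|a_k^\circ\rho\|\le3\|a_k\rho\| .
$$

The same holds with $k$ and $q$ exchanged.

The commutator $[C_q,a_k]=C_qd_k-d_kC_q$ is of type I, because

$$
\|d_kC_q\rho\|\le2w\|a_k^\circ C_q\rho\|=2w\|C_qa_k^\circ\rho\|\lesssim w\Omega\|a_k\rho\| .
$$

The commutator $[C_q^\dagger,a_k]=[C_q^\dagger,d_k]Q_q$ is of type II. Finally, $M_q-M_q^\circ=d_q^\dagger a_q+a_q^{\circ\dagger}d_q$, and

$$
[M_q,a_k]=(M_q-M_q^\circ)a_k+M_q^\circ d_k-d_kM_q-a_k^\circ(M_q-M_q^\circ).
$$

Each of these four terms is of type II.

The last assertion of the lemma is trivial for strong pairs. For weak pairs it follows from $[a_k^\circ,a_q^{\circ\dagger}]=0$ and $\|d_k\|,\|d_q\|\le4w\Omega$. ∎

Set $A=\sum_ka_k$, $E=\sum_kE_k$ and $C=\sum_kC_k$. Lemma 1 gives $[L_\theta,A]=-C-\theta M+E$. Applying $\sharp$ gives $[L_\theta,A^\sharp]=-C^\dagger+\theta M-E^\sharp$. Subtracting, we reach the central identity

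$$
\partial_\theta L_\theta=W+2\theta M=[L_\theta,A^\sharp-A]+E+E^\sharp . \tag{A.5}
$$

### A.3. Energy estimates

Define

$$
\Psi=\sum_{k\ne q}w_{kq}\|Q_kQ_q\rho\|^2,\qquad \kappa=\sum_{k\ne q}\|Q_qa_k\rho\|^2,\qquad Y=\sum_k\|(Q_k-\theta a_k)\rho\|^2 .
$$

The functionals $\nu$, $b$, $\Psi$ and $\kappa$ are invariant under $\tau$. The triangle inequality gives $\theta^2b\le2Y+2\nu$ and $\nu\le2Y+2b$. The first of these implies

$$
\nu+b\le2Y+3D . \tag{A.6}
$$

**Lemma 2.** *Every solution of $\dot\rho=L_\theta\rho$ satisfies*

$$
\dot\Psi\le-2\Psi+K\delta\nu, \tag{A.7}
$$

$$
\dot b\le-\kappa+K\delta(\nu+b). \tag{A.8}
$$

*There is an absolute constant $\delta_0\in(0,1]$ such that, for $\delta\le\delta_0$,*

$$
\dot Y\le-\tfrac34Y+K\delta D . \tag{A.9}
$$

*Proof.* Let $y=Q_kQ_q\rho$. We have $Q_kQ_qL_\theta(1-Q_kQ_q)=\theta(C_kQ_q+C_qQ_k)$, and $D(y)\ge2\|y\|^2$. Therefore

$$
\tfrac12\tfrac{d}{dt}\|y\|^2\le-2\|y\|^2+2\Omega\|y\|\big(\|Q_k\rho\|+\|Q_q\rho\|\big)\le-\|y\|^2+\Omega^2\big(\|Q_k\rho\|+\|Q_q\rho\|\big)^2 .
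$$

Summing with the weights $w_{kq}$ gives (A.7).

Next let $v_k=a_k\rho$ and $y_k=Q_k\rho-\theta v_k$. Lemma 1 and the relation $Q_kL_\theta=Q_kL_\theta Q_k+\theta C_k$ give

$$
\dot v_k=Q_kL_\theta v_k+C_k\rho-E_k\rho,\qquad \dot y_k=Q_kL_\theta y_k+\theta E_k\rho .
$$

Any $u=Q_ku$ satisfies $D(u)\ge\|u\|^2+\sum_{q\ne k}\|Q_qu\|^2$. Also $\langle v_k,C_k\rho\rangle=\|v_k\|^2$, by (A.1). Hence (A.4) yields

$$
\dot b\le-2\kappa+K(\delta\kappa+\delta^2b)^{1/2}(\nu+b)^{1/2},
$$

and Young's inequality gives (A.8).

In the same way, with $\kappa'=\sum_{k\ne q}\|Q_qy_k\|^2$ and $\delta\le1$,

$$
\dot Y\le-2Y-2\kappa'+K(\delta\kappa'+\delta^2Y)^{1/2}(\nu+b)^{1/2}\le-Y+K'\delta(\nu+b).
$$

Inserting (A.6) and choosing $\delta_0$ small proves (A.9). ∎

## Appendix B. The slow spectrum

### B.1. Slow modes

Fix $\theta$ and write $L=L_\theta$. By (A.3), $L$ is symmetric for the Hermitian form $\{\rho,\rho'\}=\langle\tau\rho,\rho'\rangle$. Since $\tau P=P$,

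$$
\{\rho,\rho\}\ge\|\rho\|^2-2\|Q\rho\|^2 . \tag{B.1}
$$

Call an eigenvalue *slow* if its real part is at least $-1/4$. Let $\Pi$ be the spectral projector onto the slow eigenvalues.

**Lemma 3.** *Slow eigenvalues are real and semisimple, and their eigenvectors satisfy $\{\rho,\rho\}\ge\|\rho\|^2/2$. Moreover, for an absolute constant $c>0$ and all $t\ge0$,*

$$
\|e^{tL}\Pi\|\le2,\qquad \|Le^{tL}\Pi\|\lesssim\frac1{1+t},\qquad \|e^{tL}(1-\Pi)\|\lesssim e^{-ct}. \tag{B.2}
$$

*Proof.* Let $(\mu-L)\rho=\phi$ with $\mathrm{Re}\,\mu\ge-1/4$. By (A.2), $\|Q\rho\|^2\le\|\rho\|^2/4+\|\rho\|\|\phi\|$. Combining this with (B.1), and using that $\{\rho,L\rho\}$ is real, we find

$$
\{\rho,\rho\}\ge\tfrac12\|\rho\|^2-2\|\rho\|\|\phi\|,\qquad |\mathrm{Im}\,\mu|\,|\{\rho,\rho\}|\le\|\rho\|\|\phi\| .
$$

It follows that

$$
\|(\mu-L)^{-1}\|\le4+2/|\mathrm{Im}\,\mu| . \tag{B.3}
$$

Thus slow eigenvalues are real, and taking $\phi=0$ gives the bound on their eigenvectors. If such an eigenvector were of the form $\rho=(L-\mu)\rho'$, symmetry would give $\{\rho,\rho\}=0$. Hence there are no Jordan blocks.

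Choose a basis of slow eigenvectors with $\{\rho_i,\rho_j\}=\delta_{ij}$, and set $Jx=\sum_jx_j\rho_j$. Then $LJ=-J\Lambda$, with $\Lambda$ diagonal and $0\le\Lambda\le1/4$, and $\Pi=JJ^\dagger\tau$. By (B.1) and (A.2),

$$
\|Jx\|^2\le|x|^2+2\|Jx\|\,\|J\Lambda x\|\le\big(1+\tfrac12\|J\|^2\big)|x|^2 .
$$

Therefore $\|J\|^2\le2$. The first two bounds in (B.2) follow from $e^{tL}\Pi=Je^{-t\Lambda}J^\dagger\tau$.

The function $(\frac1{16}-\mu^2)(\mu-L)^{-1}(1-\Pi)$ is analytic on the closed disc $|\mu|\le1/4$. On the boundary, $|\frac1{16}-\mu^2|=|\mathrm{Im}\,\mu|/2$, so (B.3) bounds the function there by an absolute constant. The maximum principle, together with (B.3) outside the disc, then bounds $(\mu-L)^{-1}(1-\Pi)$ on the whole imaginary axis.

We now use Theorem 1.3 of [18]: if $L'$ generates a contraction semigroup on a Hilbert space and $\|(iy-L')^{-1}\|\le1/c$ for all real $y$, then $\|e^{tL'}\|\le e^{\pi/2-ct}$. Applied to the restriction of $L$ to the range of $1-\Pi$, it gives the last bound. ∎

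### B.2. Proof of Theorem 1

The first assertion is contained in Lemma 3.

Let $\lambda_j(\theta)$ be the ordered real parts of the eigenvalues of $-L_\theta$. These functions are continuous. Since $L_\theta$ is polynomial in $\theta$, its distinct eigenvalues do not meet outside a finite set of $\theta$, and there they and their projectors are analytic [19, Ch. II, §1].

Consider a point outside this set at which $\lambda=\lambda_j(\theta)<1/4$. By Lemma 3, $-\lambda$ is locally an analytic eigenvalue, with an analytic eigenvector $\rho$ and left eigenvector $\tau\rho$. Differentiate the eigenvalue equation and use (A.5). The commutator drops out, leaving

$$
-\frac{d\lambda}{d\theta}\,\{\rho,\rho\}=2\,\mathrm{Re}\,\langle\tau\rho,E\rho\rangle .
$$

Applying (A.7) to the solution $e^{-\lambda t}\rho$ gives $\Psi(\rho)\lesssim\delta\nu(\rho)$. Now use (A.4) with $u_k=Q_k\tau\rho$, and recall that $D(\rho)=\lambda\|\rho\|^2$:

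$$
|\langle\tau\rho,E\rho\rangle|\lesssim\delta\,\nu^{1/2}(\nu+b)^{1/2}\le\frac{\delta\,\lambda\|\rho\|^2}{\sqrt{1-\theta^2}} .
$$

Since $\{\rho,\rho\}\ge\|\rho\|^2/2$, we obtain

$$
\Big|\frac{d\lambda}{d\theta}\Big|\le\frac{K\delta\,\lambda}{\sqrt{1-\theta^2}} .
$$

The singularity is integrable. Start from either end of $[0,1]$ and apply Grönwall's inequality until $\lambda_j$ first reaches $1/4$, if it does. This shows that the values of $\min\{\lambda_j(\theta),1/4\}$ at the two ends differ by a factor of at most $e^{\pi K\delta/2}$. At $\theta=0$ the value is $\min\{\beta_j,1/4\}$. ∎

## Appendix C. The time evolution

By (A.2) and (B.2), $\|Qe^{tL_\theta}\|\lesssim(1+t)^{-1/2}$. Applying $\sharp$ gives the same bound for $e^{tL_\theta}Q$. This proves the second estimate of Theorem 2(a).

Both propagators are contractions, so the remaining estimates are trivial if $\delta>\delta_0$. We assume $\delta\le\delta_0$ from now on.

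### C.1. Variation of the propagator

Let $f,g$ be diagonal unit vectors. Write $L=L_\theta$, $f_t=e^{tL}f$ and $g_t=e^{tL}g$. By Duhamel's formula and (A.3),

$$
\partial_\theta\langle g,e^{tL}f\rangle=\int_0^t\langle\tau g_{t-s},(\partial_\theta L)f_s\rangle\,ds .
$$

Insert (A.5). The commutator is a total derivative in $s$. Since $A^\sharp P=0$, it contributes

$$
-\langle\tau g_t,Af\rangle-\langle Ag,\tau f_t\rangle .
$$

For the remainder, (A.2) gives $\int_0^\infty D\,ds\le1/2$ along both trajectories. Since $\Psi$ vanishes initially, (A.7) gives $\int_0^\infty\Psi\,ds\lesssim\delta$. By (A.4) and the Cauchy–Schwarz inequality,

$$
\int_0^t|\langle\tau g_{t-s},Ef_s\rangle|\,ds\lesssim\frac{\delta}{\sqrt{1-\theta^2}} .
$$

The term with $E^\sharp$ obeys the same bound, with $f$ and $g$ exchanged. Integrating over $\theta$, we find

$$
\big|\langle g,(T(t)-e^{-tB})f\rangle\big|\lesssim\delta+\sup_\theta\Big(|\langle Af,\tau g_t\rangle|+|\langle Ag,\tau f_t\rangle|\Big). \tag{C.1}
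$$

The vectors $a_kf$ are off-diagonal and mutually orthogonal, so $\|Af\|^2=b(f)=\langle f,Bf\rangle$.

### C.2. Proof of Theorem 2(b)

Initially $Y=\theta^2b(f)$. Hence (A.9) gives

$$
\sup_tY(f_t)+\int_0^\infty Y(f_t)\,dt\lesssim b(f)+\delta .
$$

By (A.6), $\int_0^\infty(\nu+b)\,dt\lesssim1+b(f)$. Integrating (A.8) then gives $b(f_t)\lesssim b(f)+\delta$, and therefore

$$
\|Qf_t\|^2\le\nu\le2Y+2b\lesssim b(f)+\delta .
$$

The same holds for $g$. Each boundary term in (C.1) is thus $\lesssim b(f)+b(g)+\delta$. ∎

### C.3. Proof of Theorem 2(a)

**Lemma 4.** *For any unit vector $\phi$, any $\theta$ and $\rho_t=e^{tL}\Pi\phi$,*

$$
(\nu+b)(\rho_t)\lesssim\frac1{1+t},\qquad \|PA^\dagger\tau\rho_t\|\lesssim\delta+\frac1{1+t}.
$$

*Proof.* By (B.2), $D(\rho_t)\lesssim(1+t)^{-1}$.

We first bound $Y$ on the slow subspace. Let $x$ be a unit eigenvector of the Hermitian form $x\mapsto Y(Jx)$ for its largest eigenvalue $Y_*$. Along $Je^{-t\Lambda}x$, at $t=0$,

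$$
\dot Y=-2Y_*\langle x,\Lambda x\rangle\ge-Y_*/2 .
$$

Comparison with (A.9) gives $Y_*\lesssim1$, so $Y(\rho_0)\lesssim1$. Integrating (A.9) now gives $Y(\rho_t)\lesssim(1+t)^{-1}$, and (A.6) proves the first claim.

Applying that claim to $L\rho_t=e^{tL/2}\Pi\,L\rho_{t/2}$ gives $b(L\rho_t)\lesssim(1+t)^{-3}$. Hence $|\dot b|\le2b(\rho_t)^{1/2}b(L\rho_t)^{1/2}\lesssim(1+t)^{-2}$, and (A.8) implies

$$
\kappa(\rho_t)\lesssim(1+t)^{-2}+\delta(1+t)^{-1}.
$$

For any matrix $x$, let $x_k$ be its component that is off-diagonal at site $k$ only. Then $PA^\dagger x=\sum_ka_k^\dagger x_k$. For $k\ne q$, the last assertion of Lemma 1 gives

$$
\langle a_k^\dagger x_k,a_q^\dagger x_q\rangle=\langle a_qx_k,a_kx_q\rangle+O\big(w_{kq}\Omega^2\|x_k\|\|x_q\|\big).
$$

Also $\|a_kx_q\|\le\|Q_qa_kx\|$ and $\|a_k^\dagger x_k\|\le2\Omega\|x_k\|$. Summing over $k$ and $q$, we obtain

$$
\|PA^\dagger x\|^2\lesssim\kappa(x)+\delta\nu(x).
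$$

Taking $x=\tau\rho_t$ proves the second claim. ∎

The theorem is trivial for $t<1$, so let $t\ge1$. Split $P=P_<+P_>$, where $P_<$ is the spectral projector of $B$ on $[0,t^2]$.

For every $x$ we have $\|P_>x\|^2\le b(x)/t^2$. Lemma 4 and (B.2) therefore give $\|P_>T(t)\|\lesssim1/t$. By symmetry the same bound holds for $T(t)P_>$. Also $\|P_>e^{-tB}\|\le e^{-t^3}$.

It remains to treat unit vectors $f,g$ in the range of $P_<$, for which $\|Af\|,\|Ag\|\le t$. Splitting $g_t$ into its slow and fast parts gives

$$
|\langle Af,\tau g_t\rangle|\le\|PA^\dagger\tau e^{tL}\Pi g\|+t\,\|e^{tL}(1-\Pi)\|\lesssim\delta+\frac1t .
$$

The other boundary term is bounded in the same way, and (C.1) completes the proof. ∎

## Appendix D. Individual initial configurations

We prove Proposition 3 by a direct expansion, using difference seminorms of the kind familiar from interacting particle systems [20]. In this appendix constants may depend on $z$, and $\|\cdot\|_\infty$ is the operator norm of a matrix. Both $P$ and the unital channel $e^{t\mathcal L}$ contract this norm. We may assume $\Omega\le1$, because the error never exceeds $\max f-\min f\le|f|_5$.

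Expand a matrix as

$$
O=\sum_{S,s}\Big(\prod_{k\in S}\sigma_k^{s_k}\Big)\phi_{S,s},
$$

where $s\in\{\pm\}^S$ and $\phi_{S,s}$ is a function of the spins outside $S$. Let $|O|_j$ be the sum of $\|\nabla_U\phi_{S,s}\|_\infty$ over all $S$, $s$ and $U\subset S^c$ with $|U|\le j$ and $S\cup U\ne\emptyset$. An off-diagonal matrix satisfies $\|O\|_\infty\le|O|_0$. Only $|S|\le4$ and $j\le5$ will occur.

The drive either adds a site $k$ to $S$, replacing $\phi$ by its difference at $k$, or removes one, multiplying $\phi$ by $\sigma_k^z$. Each operation carries a factor $\Omega$. Hence

$$
|WO|_j+\|WO\|_\infty\lesssim\Omega\,|O|_{j+1}. \tag{D.1}
$$

The map $e^{t\mathcal L_0}$ multiplies $\phi_{S,s}$ by $e^{-|S|t-i\omega t}$, where $\omega$ is affine in the spins outside $S$. The coefficient of $n_q$ in $\omega$ is $\sum_{k\in S}s_kV_{kq}$, so

$$
\|\nabla_Ue^{-i\omega t}\|_\infty\le\prod_{q\in U}\Big(2(1+t)\sum_{k\in S}w_{kq}\Big).
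$$

With $R=\int_0^\infty e^{t\mathcal L_0}Q\,dt$, the discrete Leibniz rule gives

$$
|e^{t\mathcal L_0}QO|_j\lesssim(1+t)^je^{-t}|O|_j,\qquad |RO|_j\lesssim|O|_j . \tag{D.2}
$$

Now let $f(t)=e^{-tB}f$. Since $\Gamma_k=2\Omega^2\,\mathrm{Re}\int_0^\infty e^{-t-ih_kt}dt$, the same estimate gives $\|\nabla_U\Gamma_k\|_\infty\lesssim\Omega^2\prod_{q\in U}w_{kq}$. The Leibniz rule then yields

$$
\|[\nabla_U,B]f\|_\infty\lesssim\Omega^2\sum_k\sum_{\emptyset\ne U'\subset U}\Big(\prod_{q\in U'}w_{kq}\Big)\|\nabla_{U\setminus U'}\nabla_kf\|_\infty .
$$

The sum of the right-hand side over $|U|\le5$ is $\lesssim\Omega^2|f|_5$. Because $e^{-tB}$ contracts the supremum norm, Grönwall's inequality gives

$$
|f(t)|_5\le e^{K_z\Omega^2t}|f|_5 . \tag{D.3}
$$

Define

$$
O_1=RWf(t),\qquad O_2=RWO_1,\qquad O_3=R(WO_2-\dot O_1),\qquad X=f(t)+O_1+O_2+O_3 .
$$

We have $\mathcal L_0R=-Q$ and $PWRWP=-B$, and $WO_2$ is off-diagonal. Therefore

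$$
\dot X-\mathcal LX=\dot O_2+\dot O_3-WO_3 .
$$

By (D.1) and (D.2), the right-hand side has operator norm $\lesssim\Omega^4|f(t)|_5$. Duhamel's formula and (D.3) then give

$$
\|f(t)-Pe^{t\mathcal L}X(0)\|_\infty\lesssim\Omega^2e^{K_z\Omega^2t}|f|_5 .
$$

It remains to replace $X(0)$ by $f$. The terms $O_2(0)$ and $O_3(0)$ have norm $\lesssim\Omega^2|f|_5$. Since $Pe^{t\mathcal L_0}O_1(0)=0$, we also have

$$
\|Pe^{t\mathcal L}O_1(0)\|_\infty\le\int_0^t\|We^{s\mathcal L_0}O_1(0)\|_\infty\,ds\lesssim\Omega^2|f|_5 .
$$

This proves Proposition 3. ∎
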